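\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\step}[2]{\medskip\noindent{\sc Step} #1: {\it #2}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp multiplicity in the double interaction principle\\ for the Lorentz force equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bereanu and Costea obtained two periodic solutions of the Lorentz force equation from one condition at infinity and either of two conditions around the origin. Their condition at infinity can hold with two signs, so there are four regimes. We prove that three of them always have at least three solutions. For the fourth we construct a smooth electromagnetic field with exactly two. If the solutions are nondegenerate, every regime has at least three and one has at least five, and these numbers are attained. We also show that, under the first condition around the origin, two solutions exist with no assumption at infinity. The lower bounds follow from a gauge invariant theorem for potential wells of arbitrary shape.
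\end{abstract}

\section{Introduction}

\subsection{The Lorentz force equation and its action}

Feynman's lectures \cite[Chapters 19 and 26]{Fey} describe the relativistic motion of a charge in two ways, by a law of force and by a principle of least action. We shall use the action to produce periodic solutions, and the law of force to exclude them.

Fix $T>0$. An {\it electromagnetic potential} is a pair of $C^1$ maps $V:[0,T]\times\RR^3\to\RR$ and $W:[0,T]\times\RR^3\to\RR^3$ such that
\begin{equation}\label{per}
W(0,\cdot)=W(T,\cdot).
\end{equation}
Nothing can be expected without \eqref{per}; see Remark \ref{remper}. Put $E=-\nabla V-\partial_tW$, $B=\curl W$ and $\Phi(v)=v/\sqrt{1-|v|^2}$. By a {\it solution} we always mean a $C^2$ function $u$ with $|u'|<1$ such that
\begin{equation}\label{LFE}
(\Phi(u'))'=E(t,u)+u'\times B(t,u),\qquad u(0)=u(T),\quad u'(0)=u'(T).
\end{equation}
When $(V,W)$ is of class $C^2$, a solution is {\it nondegenerate} if the linearization of \eqref{LFE} along it has only the zero solution.

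Let $D$ be the set of $1$-Lipschitz maps $u:[0,T]\to\RR^3$ with $u(0)=u(T)$. We write $\bar u$ for the mean value of $u$, put $\tilde u=u-\bar u$, and regard points of $\RR^3$ as constant loops. The {\it Poincar\'e action functional} on $D$ is $\F=\psi+\phi$, where
$$
\psi(u)=\int_0^T\big(1-\sqrt{1-|u'|^2}\big)dt,\qquad
\phi(u)=\int_0^T\big(W(t,u)\cdot u'-V(t,u)\big)dt .
$$

\subsection{Related results: multiple periodic solutions}

The critical point theory of $\F$ was developed by Arcoya, Bereanu \& Torres \cite{ABT}, after work of Bereanu, Jebelean \& Mawhin \cite{BJM} on the relativistic operator. Lusternik--Schnirelmann methods give many solutions in the presence of a symmetry \cite{ABT2,BP} or of singularities \cite{BDP}. For $V=0$, Garz\'on \& L\'opez-Mart\'inez \cite{GL} find two nonconstant solutions through a local linking at an equilibrium.

The closest work is that of Bereanu \& Costea \cite{BC}. Let $\Gamma_T=\{|x|\le T/4\}$ and $\Gamma_R=\{R-1-T/2\le|x|\le R\}$. Their hypotheses are the following.
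\begin{description}
\item[$(\A_\infty)$] $\big|\int_0^TV(t,u)dt\big|-\int_0^T|W(t,u)|dt\to+\infty$ as $u\in D$, $|\bar u|\to\infty$.
\item[$(\A_0^1)$] For some $R>r>T/4$ with $R>1+T/2$,
$$T\max_{[0,T]\times(\Gamma_T\cup\Gamma_R)}(V+|W|)<\min_{|\xi|=r}\int_0^TV(t,\xi)dt.$$
\item[$(\A_0^2)$] For some $R>1+T/2$ and some $\xi_0$ with $|\xi_0|>R$,
$$T\max_{[0,T]\times\Gamma_R}(V+|W|)<\min_{\xi\in\{0,\xi_0\}}\int_0^TV(t,\xi)dt.$$
\end{description}
Their {\it double interaction principle} \cite[Theorem 1.2]{BC} yields two solutions when $(\A_\infty)$ holds together with $(\A_0^1)$ or $(\A_0^2)$.

\subsection{Main results: a third solution and its only exception}

The set $\{u\in D:|\bar u|>\rho\}$ is connected. Hence, under $(\A_\infty)$, the integral $\int_0^TV(t,u)dt$ has a constant sign for large $|\bar u|$. We write $(\A_\infty^+)$ or $(\A_\infty^-)$ according to this sign.

\begin{theorem}\label{main}
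Let $(V,W)$ be an electromagnetic potential.
\begin{description}
\item[(i)] If $(\A_0^1)$ holds, there are at least two solutions. No condition at infinity is needed.
\item[(ii)] If $(\A_0^1)$ and $(\A_\infty)$ hold, there are at least three solutions.
\item[(iii)] If $(\A_0^2)$ and $(\A_\infty^-)$ hold, there are at least three solutions.
\item[(iv)] Suppose that $(V,W)$ is of class $C^2$, all solutions are nondegenerate, and $(\A_\infty^+)$ holds. Then there are at least three solutions under $(\A_0^2)$, and at least five under $(\A_0^1)$.
\end{description}
\end{theorem}

In particular, Corollaries 1.3 and 1.4 of \cite{BC}, and both of the examples given there, hold with three solutions in place of two. Theorem \ref{main} suggests that the hypotheses of \cite{BC} should always give three solutions. This is false.

\begin{theorem}\label{sharp}
For every $T>0$ there is a $C^\infty$ electromagnetic potential, $T$-periodic in time, which satisfies $(\A_0^2)$ and $(\A_\infty^+)$ and has exactly two solutions. Moreover, the numbers in (ii), (iii) and (iv) of Theorem \ref{main} are attained, and $(\A_0^2)$ alone allows exactly one solution.
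\end{theorem}

The least possible number of solutions is therefore as follows.
\begin{center}
\begin{tabular}{c|c|c|c}
$(\A_0^1)$, $(\A_\infty)$ & $(\A_0^2)$, $(\A_\infty^-)$ & $(\A_0^2)$, $(\A_\infty^+)$ & $(\A_0^2)$ alone\\ \hline
3&3&2&1
\end{tabular}
\end{center}
Two finer questions are not settled here. Under $(\A_0^1)$ alone we only know that the least number is $2$ or $3$. Under $(\A_0^1)$ and $(\A_\infty^+)$, when degenerate solutions are allowed, we only know that it lies between $3$ and $5$.

\subsection{Strategy of the proof}

Let $A$ be a nonempty compact subset of a bounded open set $\Omega\subset\RR^3$. We replace the conditions around the origin by
\begin{description}
\item[(S)] $\displaystyle\max_A\F<\beta:=\inf\{\F(u):u\in D,\ \bar u\in\partial\Omega\}$.
\end{description}
Let $\cat_\Omega A$ be the least number of relatively open subsets of $A$, each contractible to a point in $\Omega$, that cover $A$. Let $\rk_\Omega A$ be the rank of $H_*(A)\to H_*(\Omega)$, where $H_*$ is singular homology with rational coefficients, summed over all degrees. We call $\F$ {\it coercive} if $\F(u)\to+\infty$ as $|\bar u|\to\infty$ in $D$, and {\it anticoercive} if $\F(u)\to-\infty$.

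\begin{theorem}[Multiplicity theorem for the Poincar\'e action]\label{abstract}
Assume (S).
\begin{description}
\item[(a)] There are at least $\cat_\Omega A$ solutions with $\bar u\in\Omega$ and $\F(u)<\beta$.
\item[(b)] If $\F$ is anticoercive, or if $\F$ is coercive and $\cat_\Omega A\ge2$, there is also a solution with $\F(u)\ge\beta$.
\item[(c)] Suppose that $(V,W)$ is of class $C^2$ and all solutions are nondegenerate. Then there are at least $2\rk_\Omega A-1$ solutions if $\F$ is coercive, and at least $2\rk_\Omega A+1$ if $\F$ is anticoercive.
\end{description}
\end{theorem}

These hypotheses involve only $\F$, so they are invariant under time-periodic gauge transformations. For the proof we give $D$ the $H^1$ metric; this setting also appears in \cite{BP,GL}, where it is combined with a regularization of $\F$. Here no regularization is needed. The action is continuous on the complete space $D$ and satisfies the strong Palais--Smale condition on bounded sets, so the metric theory of Degiovanni \& Marzocchi \cite{DM} and Corvellec \cite{Cor} applies. The topological counting is in the tradition of the three critical point theorems \cite{PS,Chang}.

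The proof of Theorem \ref{sharp} uses a magnetic field tuned almost to cyclotron resonance. In such a field, small circular orbits cost almost no action and supply two further variables. This leaves room to merge a mountain pass point and a saddle point of index three into a single solution.

\section{Qualitative properties of the action}

From now on $D$ carries the metric of the $H^1$ norm $\|\cdot\|$. It is convex and complete, and $\psi$ is convex and continuous on it. The functional $\phi$ is $C^1$ on the periodic Sobolev space $H^1_T$, with
$$
\langle\phi'(u),v\rangle=\int_0^T\big(g_u\cdot v+W(t,u)\cdot v'\big)dt,\qquad g_u=DW(t,u)^{\top}u'-\nabla V(t,u).
$$

\begin{lemma}\label{lower}
For every $u\in D$,
$$
\F(u)\ge-\int_0^T\max_{|x-\bar u|\le T/4}\Big(V(t,x)+\sqrt{1+|W(t,x)|^2}-1\Big)dt .
$$
Moreover, $(\A_\infty^-)$ makes $\F$ coercive and $(\A_\infty^+)$ makes it anticoercive.
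\end{lemma}

\begin{proof}
As in \cite[Lemma 2.2]{BC}, averaging $|u(t)-u(s)|\le\min\{|t-s|,T-|t-s|\}$ over $s$ gives $|\tilde u|\le T/4$. The Cauchy--Schwarz inequality gives $\sqrt{1-|v|^2}-W\cdot v\le\sqrt{1+|W|^2}$ for $|v|\le1$. This proves the estimate. The last assertion follows from $|\F(u)+\int_0^TV(t,u)dt|\le T+\int_0^T|W(t,u)|dt$.
\end{proof}

Let $f$ be a continuous function on a metric space. Its {\it weak slope} $|df|(u)$ \cite{DM} is the supremum of the numbers $\sigma\ge0$ with the following property: there is a continuous map $\mathcal H(w,s)$, defined for $w$ near $u$ and small $s\ge0$, such that
$$
\operatorname{dist}(\mathcal H(w,s),w)\le s,\qquad f(\mathcal H(w,s))\le f(w)-\sigma s .
$$
The point $u$ is {\it critical} if $|df|(u)=0$. For $u,v\in D$ put
$$
\Delta(u,v)=\langle\phi'(u),v-u\rangle+\psi(v)-\psi(u).
$$

\begin{lemma}\label{slope}
\begin{description}
\item[(i)] If $u,v\in D$ are distinct, then $\Delta(u,v)\ge-|d\F|(u)\,\|v-u\|$.
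\item[(ii)] If $\{\bar u_n\}$ is bounded and $|d\F|(u_n)\to0$, then a subsequence of $\{u_n\}$ converges in $D$.
\item[(iii)] Every critical point of $\F$ is a solution.
\end{description}
\end{lemma}

\begin{proof}
(i) Let $0<\sigma<-\Delta(u,v)/\|v-u\|$, and put $\mathcal H(w,s)=w+s(v-w)/\|v-w\|$. For $(w,s)$ near $(u,0)$ this point lies in $D$. Convexity of $\psi$ and continuity of $\phi'$ and $\Delta$ give
$$
\F(\mathcal H(w,s))\le\F(w)+s\Big(\frac{\Delta(w,v)}{\|v-w\|}+o(1)\Big)\le\F(w)-\sigma s .
$$
Hence $|d\F|(u)\ge\sigma$.

(ii) Along a subsequence, $u_n\to u\in D$ uniformly and weakly in $H^1$. The functions $g_{u_n}$ are uniformly bounded and $W(\cdot,u_n)$ converges uniformly, so $\langle\phi'(u_n),u-u_n\rangle\to0$. By (i), $\limsup\psi(u_n)\le\psi(u)$. The functional $\psi(v)-\frac12\|v'\|_2^2$ is convex and continuous on $D$, hence weakly lower semicontinuous. Therefore $\limsup\|u_n'\|_2\le\|u'\|_2$, and the convergence is strong.

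(iii) This is essentially the regularity theorem of \cite{BJM,ABT}; we include a proof. By (i), $\Delta(u,v)\ge0$ for all $v\in D$. Taking $v-u$ constant gives $\int_0^Tg_u\,dt=0$. Put
$$
p(t)=\int_0^tg_u\,ds-W(t,u(t))+p_0,
$$
where $p_0\in\RR^3$ is chosen to minimize $\int_0^T\sqrt{1+|p|^2}\,dt$. Then $w=p/\sqrt{1+|p|^2}$ has mean zero, so it is the derivative of an element of $D$.

An integration by parts shows that $u$ minimizes $\int_0^T(1-\sqrt{1-|v'|^2}-p\cdot v')dt$ over $v\in D$. For each $t$, the unique minimizer of the integrand is $w(t)$. Hence $u'=w$, that is, $\Phi(u')=p$. It follows that $g_u$ is continuous, $p$ is $C^1$, and $p'=E+u'\times B$. Finally, $p(0)=p(T)$ by \eqref{per}.
\end{proof}

\begin{remark}\label{remper}
Condition \eqref{per} is not listed in \cite[Theorem 1.2]{BC}, but it is needed there as well. Take a smooth $g$ with $|\nabla g|\le1/2$, $g\to+\infty$ at infinity and $\max_{|x|=1}g<g(0)$. For large $\Lambda$, the pair $V=\Lambda g(x/\Lambda)$, $W=(t,0,0)$ satisfies $(\A_0^2)$ and $(\A_\infty)$. However, $B=0$ and $E_1\le-1/2$, so \eqref{LFE} has no solution.
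\end{remark}

\section{Proof of the lower bounds}

We deduce Theorem \ref{main} from Theorem \ref{abstract}, which is proved in Section \ref{last}.

\begin{proof}[Proof of Theorem \ref{main}]
For a constant loop, $\F(\xi)=-\int_0^TV(t,\xi)dt$. Put $R_*=R-T/4$. The ball of radius $T/4$ about any point with $|\xi|=R_*$ lies in $\Gamma_R$. Since $\sqrt{1+|W|^2}-1\le|W|$, Lemma \ref{lower} gives
\begin{equation}\label{barrier}
\F(u)\ge-T\max_{[0,T]\times\Gamma_R}(V+|W|)\ \text{ if }|\bar u|=R_*,\qquad
\F(u)\ge-T\max_{[0,T]\times\Gamma_T}(V+|W|)\ \text{ if }\bar u=0 .
\end{equation}

Assume $(\A_0^1)$. The strict inequality in this condition prevents the sphere $A=\{|\xi|=r\}$ from lying in $\Gamma_R$, so $r<R_*$. By \eqref{barrier}, (S) holds with $\Omega=\{0<|\xi|<R_*\}$. Here $\cat_\Omega A=\rk_\Omega A=2$. Parts (a), (b) and (c) of Theorem \ref{abstract} now give, respectively, (i), (ii) and the five solutions in (iv).

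Assume $(\A_0^2)$. Then (S) holds with $A=\{0\}$ and $\Omega=\{|\xi|<R_*\}$, and $\cat_\Omega A=\rk_\Omega A=1$. This gives one solution in general. Under $(\A_\infty^+)$ it gives two solutions, and three if they are nondegenerate.

Finally, assume $(\A_0^2)$ and $(\A_\infty^-)$. By \eqref{barrier} and coercivity, (S) holds with
$$
A=\{0,\xi_0\},\qquad \Omega=\{|\xi|<R'\}\setminus\{|\xi|=R_*\}
$$
for $R'$ large. Now $\cat_\Omega A=2$, and (iii) follows from (a) and (b).
\end{proof}

\begin{remark}
By Lemma \ref{lower}, an explicit sufficient condition for (S) is
$$
\max_{\xi\in\partial\Omega}\int_0^T\max_{|x-\xi|\le T/4}\big(V+\sqrt{1+|W|^2}-1\big)dt<\min_{\xi\in A}\int_0^TV(t,\xi)dt .
$$
Even for spheres this asks less than $(\A_0^1)$ and $(\A_0^2)$ do. The barrier is thinner, the maximum in time is replaced by an average, and a small $W$ enters only quadratically. Other shapes give more solutions. If $A$ is a torus and $\Omega$ is a tubular neighbourhood of it, then $\cat_\Omega A=3$, so (S) and $(\A_\infty)$ give four solutions.
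\end{remark}

\section{Examples}

This section proves Theorem \ref{sharp}. We start with a Wirtinger argument of the kind used for lower bounds on periods \cite{Yorke}.

\begin{lemma}\label{static}
Let $\omega=2\pi/T$ and let $(V,W)$ be smooth and independent of time. Suppose that $D^2V\le\nu I$ and $|B|\le b$ on $\RR^3$, where $\nu\ge0$ and $\nu/\omega^2+b/\omega<1$. Then the solutions are exactly the critical points of $V$, viewed as constant loops.
\end{lemma}

\begin{proof}
Multiply \eqref{LFE} by $\tilde u$ and integrate. Since $\|\tilde u\|_2\le\|u'\|_2/\omega$,
$$
\|u'\|_2^2\le\int_0^T\Phi(u')\cdot u'\,dt=\int_0^T\big(\nabla V(u)-\nabla V(\bar u)-u'\times B(u)\big)\cdot\tilde u\,dt
\le\Big(\frac{\nu}{\omega^2}+\frac b\omega\Big)\|u'\|_2^2 .
$$
Hence $u$ is constant.
\end{proof}

\subsection{Electrostatic fields}

Take $W=0$ and $V(x)=g(x/\Lambda)$, where $D^2g$ is bounded above and $\Lambda$ is large. By Lemma \ref{static}, solutions correspond to critical points of $g$. The linearized equation at $\xi$ is $y''=-D^2V(\xi)y$, and $D^2V<\omega^2I$. So nondegenerate critical points give nondegenerate solutions.

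Put $R=\Lambda R_0$. As $\Lambda\to\infty$, the sets $\Gamma_T/\Lambda$ and $\Gamma_R/\Lambda$ shrink to the origin and to the sphere of radius $R_0$. Thus $(\A_0^1)$ and $(\A_0^2)$ can be checked directly on $g$. Below, $\eta>0$ is small.

\begin{example}\label{ex1}
The function $g=-(|x|^2-1)^2+\eta x_1$ has three critical points. It gives $(\A_\infty^-)$, and $(\A_0^1)$ with $r=\Lambda$ and $R_0=2$.

The function $g=-x_1^2(x_1-2)^2-x_2^2-x_3^2$ also has three critical points. It gives $(\A_\infty^-)$, and $(\A_0^2)$ with $R_0=1$ and $\xi_0=(2\Lambda,0,0)$.
\end{example}

\begin{example}\label{ex2}
Let $g=f(|x|^2)+\eta x_1$, where $f$ is smooth and $f'=1$ near infinity. Then $(\A_\infty^+)$ holds. The critical points are the points $(s,0,0)$ with $2sf'(s^2)=-\eta$.

If the only zero of $f'$ is a simple zero at $1$, there are three critical points, and $(\A_0^2)$ holds with $R_0=1$. If the only zeros of $f'$ are simple zeros at $1$ and $4$, there are five, and $(\A_0^1)$ holds with $r=\Lambda$ and $R_0=2$. All these points are nondegenerate, since the transverse eigenvalue is $2f'(s^2)=-\eta/s\ne0$.
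\end{example}

\begin{example}\label{ex3}
The classical polynomial $\gamma(y)=y_1^2+(1+y_1)^3(y_2^2+y_3^2)$ has the origin as its only critical point. This point is a strict local minimum, and $\gamma(-2,2,2)<0=\gamma(0)$. Hence $g(x)=-\gamma(3\tanh x_1,3\tanh x_2,3\tanh x_3)$ gives $(\A_0^2)$, with $R_0$ small, and exactly one solution.
\end{example}

These examples prove the second sentence of Theorem \ref{sharp}.

\subsection{A smooth field with exactly two solutions}

\begin{proof}[Proof of the first assertion of Theorem \ref{sharp}]
We work with period $2\pi$ and pass to a general period in Step 2. Write $x=(z,x_3)\in\mathbb C\times\RR$, identify $\mathbb C$ with $\mathbb C\times\{0\}$, and put $Jx=e_3\times x=(iz,0)$.

\step{1}{A function on $\RR^3\times\mathbb C$ with exactly two critical points.}

Fix a smooth function $\chi_1$ equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. For a large number $\ell$, put
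$$
\chi(x)=\chi_1(x/\ell),\qquad U(t,x)=\chi(x)\Re(z^2e^{-2it}),\qquad
q_\xi(\rho)=\frac1{4\pi}\int_0^{2\pi}D^2U(t,\xi)[\rho e^{it},\rho e^{it}]\,dt .
$$
The quadratic form $q_\xi$ on $\mathbb C$ equals $\Re\rho^2$ for $|\xi|\le\ell$ and vanishes for $|\xi|\ge2\ell$. By homogeneity, its coefficients are bounded independently of $\xi$ and $\ell$. Let $a$ be a smooth function with $a(\xi)=|\xi|^2-1$ for $|\xi|\le2\ell$ and $a(\xi)=0$ for $|\xi|\ge3\ell$. Define
$$
H_\xi(\rho)=\tfrac18|\rho|^4+\tfrac14|\rho|^2-q_\xi(\rho)-a(\xi)\Re\rho .
$$

We claim that, for $\ell$ large and $|\xi|\ge\ell$, the function $H_\xi$ has a unique critical point $\rho_+(\xi)$, and that this point is nondegenerate. For $|\xi|\ge2\ell$ this follows from uniform convexity. For $\ell\le|\xi|\le2\ell$, every critical point satisfies $\frac12|\rho|^3+C|\rho|\ge\ell^2-1$, while $D^2H_\xi\ge(\frac12|\rho|^2-C)I$, with $C$ independent of $\ell$. So all critical points are nondegenerate minima when $\ell$ is large. There is exactly one, because $\nabla H_\xi$ has degree one on large discs. We now fix such an $\ell$.

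For $|\xi|\le\ell$ and $\rho=s+i\tau$ we have $\partial_\tau H_\xi=\frac12\tau(|\rho|^2+5)$. The critical points are therefore real, and they are the roots of
\begin{equation}\label{cubic}
(s-1)^2(s+2)=2r,\qquad r=|\xi|^2 .
\end{equation}
For $r>0$, equation \eqref{cubic} has one simple root $s_+(r)>1$, and any other real root is smaller than $1$. Setting $\rho_+(\xi)=s_+(|\xi|^2)$ extends $\rho_+$ smoothly to $\RR^3\setminus\{0\}$. The function $m(\xi)=H_\xi(\rho_+(\xi))$ vanishes for $|\xi|\ge3\ell$. Differentiating in $r$ shows that
$$
m(\xi)=\tfrac38-\int_0^{|\xi|^2}s_+(r)\,dr\qquad(|\xi|\le\ell).
$$

Choose $k\in C^1[0,\infty)\cap C^\infty(0,\infty)$ such that
$$
k(0)=-\tfrac38,\qquad k\le-\tfrac14,\qquad 0<k'\le s_+-1\ \text{ on }(0,\infty),
$$
with $k'=s_+-1$ near $0$ and $k'(r)=e^{-r}$ for large $r$. Put
$$
c(\xi)=m(\xi)+k(|\xi|^2),\qquad G(\xi,\rho)=H_\xi(\rho)-c(\xi).
$$
Near the origin $c(\xi)=-|\xi|^2$. Thus $c$ is smooth, and its derivatives are bounded.

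We now find the critical points of $G$. Since $G(\xi,\rho_+(\xi))=-k(|\xi|^2)$ and $k'>0$, none of them has $\xi\ne0$ and $\rho=\rho_+(\xi)$. If $0<|\xi|\le\ell$ and $s<1$ is another root of \eqref{cubic}, then
$$
\nabla_\xi G=-2(s-s_++k')\,\xi\ne0,\qquad\text{because }s-s_++k'\le s-1<0 .
$$
So the critical points of $G$ are exactly $(0,-2)$ and $(0,1)$. Near $\xi=0$, for real $\rho=1+\sigma$,
\begin{equation}\label{monkey}
G(\xi,1+\sigma)=\tfrac38+Q(\xi,\sigma)+\tfrac18\sigma^4,\qquad Q(\xi,\sigma)=\tfrac12\sigma^3-\sigma|\xi|^2 .
\end{equation}
Together with $\partial_\tau^2G>0$ and evenness in $\tau$, this shows that $(0,-2)$ is a nondegenerate minimum. The point $(0,1)$ is degenerate. However, $\nabla Q=(-2\sigma\xi,\frac32\sigma^2-|\xi|^2)$ vanishes only at the origin, so
\begin{equation}\label{gradQ}
|\nabla Q(X)|\ge c_0|X|^2\qquad(X\in\RR^4)
\end{equation}
for some $c_0>0$.

\step{2}{The electromagnetic potential.}

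To keep the degenerate point from splitting, we introduce parameters. Let $\mathcal P$ be the space of polynomials
$$
\lambda(\xi,s)=\lambda_0(\xi)+\lambda_1(\xi)s+\lambda_2s^2
$$
of total degree at most two with $\lambda(0,0)=0$. For $\lambda$ in the unit ball of $\mathcal P$, put
$$
c_\lambda=c-\chi\lambda_0,\qquad a_\lambda=a-\chi\lambda_1,\qquad U_\lambda=(1-\lambda_2)U .
$$
Let $G_\lambda$ be obtained from $G$ by replacing $c$, $a$, $q$ with $c_\lambda$, $a_\lambda$, $(1-\lambda_2)q$. For $|\xi|\le\ell$, the function $G_\lambda$ is even in $\tau$, and $G_\lambda(\xi,s)=G(\xi,s)+\lambda(\xi,s)$ for real $s$.

Let $\vartheta\ge0$ be smooth and nonincreasing, equal to $1$ on $[0,4]$ and to $0$ on some interval $[R_1,\infty)$, with $|r\vartheta'(r)|\le2$. Fix $R_2>R_1$. Let $h$ be a smooth radial function, nondecreasing in $|x|$, which vanishes for $|x|\le R_2$ and equals $|x|^2$ near infinity. For small $\eps>0$, put $b=1-\eps^4/2$ and
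\begin{align*}
V(t,x)&=V_0(x)+\eps^6U_\lambda(t,x/\eps), & V_0(x)&=\eps^8\big(c_\lambda(x/\eps)+h(x)\big),\\
W(t,x)&=W_0(x)-\eps^6a_\lambda(x/\eps)\,ie^{it}, & W_0(x)&=-\tfrac b2\,\vartheta(|x|)\,Jx .
\end{align*}

We have $V(t,0)=0$. On the annulus $R_1\le|x|\le R_2$ we have $W=0$ and $V\le-\eps^8/4$. Near infinity, $W=0$ and $V=\eps^8|x|^2+O(1)$.

For a general period, put $\theta=T/2\pi$ and use the potential $(V,W)(t/\theta,x/\theta)$. Its solutions are the functions $\theta u(t/\theta)$, where $u$ is a $2\pi$-periodic solution for $(V,W)$. If $R_2$ is chosen so that $\theta(R_2-R_1)>1+T/2$, this potential satisfies $(\A_\infty^+)$, and $(\A_0^2)$ with $R=\theta R_2$.

It remains to count the $2\pi$-periodic solutions. All constants below are independent of $\eps$ and $\lambda$, and integrals are taken over $[0,2\pi]$.

\step{3}{Every solution meets the ball $|x|\le3\ell\eps$.}

Outside this ball, $(V,W)=(V_0,W_0)$. With $r=|x|$, the radial and tangential components of $\curl W_0$ are those of $-be_3$, multiplied by $\vartheta$ and by $\vartheta+r\vartheta'/2$ respectively. Hence $|\curl W_0|\le b$. Also $|D^2V_0|\le C\eps^6$, and $b+C\eps^6<1$ for small $\eps$.

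By Lemma \ref{static}, a solution avoiding the ball would be a critical point of $V_0$. But outside the ball $V_0=\eps^8(k(|x|^2/\eps^2)+h(x))$, which has positive radial derivative. This proves the claim.

A solution has diameter at most $\pi$, so it stays in $|x|<4$ when $\eps$ is small. In that region the equation is
\begin{equation}\label{core}
(\Phi(u'))'=bJu'+f,\qquad f=-\eps^5\nabla U_\lambda(t,u/\eps)+O(\eps^6+\eps^5|u'|).
\end{equation}

\step{4}{A priori estimates.}

The operator $\mathcal Lu=u''-Ju'$ on periodic functions has kernel $\mathcal N=\{\xi+\zeta e^{it}:\xi\in\RR^3,\ \zeta\in\mathbb C\}$. Let $Y$ be the $L^2$-orthogonal complement of $\mathcal N$. Then $\mathcal L:Y\cap C^2\to Y\cap C^0$ is an isomorphism.

Write a solution as $u=\bar u+\zeta e^{it}+w$ with $w\in Y$. Since $n^2-n\ge n^2/2$ for all integers $n\ne0,1$, Fourier expansion gives
\begin{equation}\label{fourier}
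\int(|u'|^2-u'\cdot Ju)=\int(|w'|^2-w'\cdot Jw)\ge\tfrac12\|w'\|_2^2 .
\end{equation}
In \eqref{core} we have
$$
f=-\eps^5\nabla U_\lambda(t,\bar u/\eps)+O(\eps^6+\eps^4|\tilde u|+\eps^5|u'|).
$$
The first term contains only the frequencies $\pm2$, so it is orthogonal to $\mathcal N$.

Multiply \eqref{core} by $-\tilde u$ and integrate. Put $\mu=\|u'\|_2$. Using \eqref{fourier}, $\frac12\le b\le1$ and $\Phi(v)\cdot v\ge|v|^2+\frac12|v|^4$, we obtain
$$
\tfrac14\|w'\|_2^2+\tfrac1{4\pi}\mu^4\le C\big(\eps^5\|w'\|_2+\eps^6\mu+\eps^4\mu^2\big).
$$
Hence $\mu^4\le C(\eps^{10}+\eps^6\mu+\eps^4\mu^2)$, and so $\mu\le C\eps^2$.

By \eqref{core}, $\|(\Phi(u'))'\|_1\le C\eps^2$. Each coordinate of $u'$, and hence of $\Phi(u')$, vanishes somewhere. Therefore $\|u'\|_\infty\le C\eps^2$, and \eqref{core} then gives $\|u''\|_\infty\le C\eps^2$. Consequently
\begin{equation}\label{Lw}
\mathcal Lw=-(\Phi(u')-u')'-(1-b)Ju'+f
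\end{equation}
is $O(\eps^5)$ uniformly. Together with Step 3, this shows that every solution has the form
\begin{equation}\label{ansatz}
u=\eps\xi+\eps^2\rho e^{it}+\eps^4y,\qquad y\in Y,\quad |\xi|+|\rho|<M,\quad\|y\|_{C^2}\le C\eps,
\end{equation}
with a fixed constant $M$, which we take larger than $2$.

\step{5}{Lyapunov--Schmidt reduction.}

Insert $u=\eps\xi+\eps^2\rho e^{it}+\eps^4y$ into \eqref{Lw}, project onto $Y$ and divide by $\eps^4$. The result has the form
$$
\mathcal Ly=\eps\,\mathcal R(\eps,\lambda,\xi,\rho,y).
$$
Here $\mathcal R$ takes values in $Y\cap C^0$ and is smooth, also at $\eps=0$, because $u/\eps=\xi+\eps\rho e^{it}+\eps^3y$. For $|\xi|+|\rho|\le M$ and small $\eps$, the contraction principle gives a unique solution $y$ in the unit ball of $Y\cap C^2$. It depends smoothly on $(\eps,\lambda,\xi,\rho)$ and is $O(\eps)$.

For the corresponding loop $u$, put $G_{\eps,\lambda}(\xi,\rho)=\F(u)/(2\pi\eps^8)$. The residual of \eqref{core} at $u$ lies in $\mathcal N$. It therefore vanishes exactly when $(\xi,\rho)$ is a critical point of $G_{\eps,\lambda}$. By \eqref{ansatz}, the solutions are in bijection with the critical points of $G_{\eps,\lambda}$ in $|\xi|+|\rho|<M$.

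To compute $G_{\eps,\lambda}$, write
\begin{align*}
\F(u)={}&\tfrac12\int(|u'|^2-u'\cdot Ju)+\tfrac{\eps^4}4\int u'\cdot Ju+\int\big(1-\sqrt{1-|u'|^2}-\tfrac12|u'|^2\big)\\
&-\eps^6\int U_\lambda(t,u/\eps)-\eps^6\int a_\lambda(u/\eps)\,ie^{it}\cdot u'-\eps^8\int c_\lambda(u/\eps).
\end{align*}
The first term is $O(\eps^{10})$, by the identity in \eqref{fourier}. In the fourth term, the Taylor terms of orders zero and one in $\eps$ integrate to zero, since $U_\lambda$ has only the frequencies $\pm2$ in time. Up to $O(\eps^9)$, the last five terms are therefore $2\pi\eps^8$ times
$$
\tfrac14|\rho|^2,\qquad\tfrac18|\rho|^4,\qquad-(1-\lambda_2)q_\xi(\rho),\qquad-a_\lambda(\xi)\Re\rho,\qquad-c_\lambda(\xi).
$$
The displayed expression for $\F(u)$ is smooth in $(\eps,\lambda,\xi,\rho)$. By Taylor's formula, $G_{\eps,\lambda}(\xi,\rho)$ extends smoothly in all its variables to $\eps=0$, with $G_{0,\lambda}=G_\lambda$.

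\step{6}{The choice of $\lambda$.}

Near $(\xi,\rho)=(0,1)$ we have $\partial_\tau^2G>0$. For small $(\eps,\lambda)$ we can therefore solve $\partial_\tau G_{\eps,\lambda}=0$ for $\tau$ and substitute. This gives a smooth family of functions $g_{\eps,\lambda}(\xi,s)$, whose critical points correspond to those of $G_{\eps,\lambda}$ near $(0,1)$. By evenness in $\tau$,
$$
g_{0,\lambda}(\xi,s)=G(\xi,s)+\lambda(\xi,s).
$$

The map sending $\lambda\in\mathcal P$ to its gradient and Hessian at $(0,1)$ is a linear isomorphism onto $\RR^4\times\operatorname{Sym}_4(\RR)$. The gradient and Hessian of $g_{0,0}$ vanish at $(0,1)$, by \eqref{monkey}. The implicit function theorem gives $\lambda(\eps)\to0$ such that the same is true of $g_{\eps,\lambda(\eps)}$. With $X=(\xi,s-1)$, it follows that
$$
\nabla g_{\eps,\lambda(\eps)}=\nabla Q(X)+O(\eps|X|^2)+O(|X|^3).
$$
By \eqref{gradQ}, the function $G_{\eps,\lambda(\eps)}$ has exactly one critical point in a neighbourhood of $(0,1)$ that does not depend on $\eps$.

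Finally, $G_{\eps,\lambda(\eps)}\to G$ in $C^2$ on $|\xi|+|\rho|\le M$. For small $\eps$ there is thus exactly one critical point near the nondegenerate point $(0,-2)$, and there is none outside these two neighbourhoods. So there are exactly two solutions.
\end{proof}

\section{Deformations and critical groups}

Let $f$ be a continuous function on a metric space $X$. Write $X^c=\{f<c\}$, and let $\K_c$ be the set of critical points at the level $c$. The {\it Palais--Smale condition at the level $c$} requires that every sequence with $f(u_n)\to c$ and $|df|(u_n)\to0$ has a convergent subsequence. We use the second deformation lemma in the following form.

\begin{theorem}[Corvellec \cite{Cor}]\label{deform}
Let $X$ be complete and let $-\infty<c<c'\le+\infty$. Suppose that $f$ satisfies the Palais--Smale condition at every level in $[c,c')$, that $f$ has no critical value in $(c,c')$, and that $\K_c$ is finite or empty. Then there is a continuous map $\eta:X^{c'}\times[0,1]\to X^{c'}$ such that
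$$
\eta(u,0)=u,\qquad f(\eta(u,s))\le f(u),\qquad\eta(X^{c'},1)\subset X^c\cup\K_c .
$$
\end{theorem}

We apply this to $f=\F$ in two situations.
\begin{description}
\item[(I)] Condition (S) holds, $X=\{u\in D:\bar u\in\overline\Omega\}$ and $c'\le\beta$. For $c\le\beta$, the set $X^c$ equals
$$N_c=\{u\in D:\bar u\in\Omega,\ \F(u)<c\},$$
which is open in $D$. At its points, the weak slopes in $X$ and in $D$ agree.
\item[(II)] $X=D$, and $\F$ is coercive or anticoercive. Then $\bar u$ is bounded on every set on which $\F$ is bounded.
\end{description}
In both situations, Lemma \ref{slope} gives the required Palais--Smale condition and shows that the relevant critical points are solutions.

\begin{lemma}\label{morse}
Suppose that $(V,W)$ is of class $C^2$ and has finitely many solutions, all nondegenerate. In situations (I) and (II), $\dim H_*(X^{c'},X^c)$ is at most the number of critical points in $X$ with $c\le\F<c'$.
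\end{lemma}

\begin{proof}
Dimensions of relative homology are subadditive along triples, so we may assume that $(c,c')$ contains no critical value. By Theorem \ref{deform}, $H_*(X^c\cup\K_c,X^c)$ maps onto $H_*(X^{c'},X^c)$. By excision, it is enough to show that every $u_0\in\K_c$ has a neighbourhood $O$ such that
\begin{equation}\label{group}
\dim H_*\big((O\cap X^c)\cup\{u_0\},\,O\cap X^c\big)=1 .
\end{equation}
We use the classical reduction to finitely many Fourier modes (see \cite{Chang}).

Let $P$ be the $L^2$ projection onto the trigonometric polynomials of degree at most $n$. For $u\in D$ with $|\bar u-\bar u_0|\le1$, and $y\in H^1_T\cap\ker P$, we have
$$
|\phi''(u)[y,y]|\le C\big(\|y\|_2^2+\|y\|_2\|y'\|_2\big)\le\tfrac12\|y'\|_2^2
$$
once $n$ is large. Recall that $\psi(u)-\frac12\|u'\|_2^2$ is convex. Hence $\F$ is strictly convex on each fibre $D\cap P^{-1}(z)$ with $z$ near $z_0=Pu_0$, and its Hessian at $u_0$ is positive definite on $\ker P$.

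Let $\mathcal E(u)=-(\Phi(u'))'+E(t,u)+u'\times B(t,u)$, acting on $C^2$ functions that satisfy the boundary conditions in \eqref{LFE}. This is a $C^1$ map into $C^0$ near $u_0$, and it is the $L^2$ gradient of $\F$. The operator $(I-P)\mathcal E'(u_0)$, restricted to $\ker P$, is Fredholm of index zero and injective. So it is invertible.

The implicit function theorem gives a $C^1$ family $z\mapsto u_z$, defined on a small ball $Z$ about $z_0$, such that
$$
u_{z_0}=u_0,\qquad Pu_z=z,\qquad\|u_z'\|_\infty<1,\qquad(I-P)\mathcal E(u_z)=0 .
$$
By convexity, $u_z$ minimizes $\F$ on its fibre. The function $\varphi(z)=\F(u_z)$ has gradient $P\mathcal E(u_z)$, so it is of class $C^2$. Its critical point $z_0$ is nondegenerate because $\mathcal E'(u_0)$ is injective.

Take $O=D\cap P^{-1}(Z)$. The homotopy $(1-s)u+su_{Pu}$ fixes $u_0$ and does not increase $\F$. It deforms the pair in \eqref{group} onto a copy of $(\{\varphi<c\}\cup\{z_0\},\{\varphi<c\})$. The Morse lemma now gives \eqref{group}.
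\end{proof}

\section{Proof of the multiplicity theorem}\label{last}

\begin{proof}[Proof of Theorem \ref{abstract}]
We prove the three parts in turn.

\step{1}{Proof of (a).}

We may assume that $N_\beta$ contains finitely many critical points. Let $c_1<\dots<c_n$ be their levels, and put $c_{n+1}=\beta$. The action is bounded below on $N_\beta$. Theorem \ref{deform} in situation (I), with $c$ below the infimum and $c'=c_1$, shows that $N_{c_1}$ is empty.

Call an open subset of $N_\beta$ {\it trivial} if the map $u\mapsto\bar u$ from this set to $\Omega$ is homotopic to a constant. For $S\subset N_\beta$, let $\gamma(S)$ be the least number of trivial sets that cover $S$. Small balls are trivial, so
$$
\gamma(N_{c_j}\cup\K_{c_j})\le\gamma(N_{c_j})+\#\K_{c_j}.
$$
Let $\eta$ be the deformation of $N_{c_{j+1}}$ into $N_{c_j}\cup\K_{c_j}$ given by Theorem \ref{deform}. The preimage of a trivial set under $\eta(\cdot,1)$ is trivial. Hence
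$$
\gamma(N_{c_{j+1}})\le\gamma(N_{c_j})+\#\K_{c_j}.
$$
Summing over $j$, we find that $N_\beta$ contains at least $\gamma(N_\beta)$ critical points. By (S), $A\subset N_\beta$, and the mean value map is the identity on $A$. Therefore $\gamma(N_\beta)\ge\cat_\Omega A$.

\step{2}{Proof of (b).}

Suppose that no critical point satisfies $\F\ge\beta$. Theorem \ref{deform} in situation (II), with $c=\beta$ and $c'=+\infty$, gives a deformation $\eta$ of $D$ into $\{\F<\beta\}$ that does not increase $\F$.

Consider the set $A'=\{\xi\in\RR^3:\F(\xi)<\beta\}$, which contains $A$. On $A'$, perform the homotopy $\eta(\xi,s)$ and then the homotopy $\eta((1-s)\xi,1)$. Both stay in $\{\F<\beta\}$. Taking mean values, we contract $A'$ to a point inside $\RR^3\setminus\partial\Omega$.

The set $\Omega$ is open and closed in $\RR^3\setminus\partial\Omega$, and it contains $A$. So the whole contraction takes place in $\Omega$. This gives $\cat_\Omega A=1$ and $A'\subset\Omega$. The first conclusion contradicts our hypothesis in the coercive case. The second is impossible in the anticoercive case, where $A'$ is unbounded.

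\step{3}{Proof of (c).}

We may assume that there are finitely many solutions. Put $\varrho=\rk_\Omega A$. The inclusion $A\to\Omega$ factors through $N_\beta$, so $\dim H_*(N_\beta)\ge\varrho$. By Lemma \ref{morse} in situation (I), $N_\beta$ contains at least $\varrho$ solutions.

The set $\{\F<\beta\}$ is the disjoint union of the open sets $N_\beta$ and
$$
N'=\{u\in D:\F(u)<\beta,\ \bar u\notin\overline\Omega\}.
$$
Since $D$ is contractible, Lemma \ref{morse} in situation (II) shows that the number of solutions with $\F\ge\beta$ is at least
$$
\dim H_*(D,\{\F<\beta\})=\dim H_*(N_\beta)+\dim H_*(N')-1\ge\varrho-1+\dim H_*(N').
$$
This gives at least $2\varrho-1$ solutions in total.

If $\F$ is anticoercive, then $N'$ contains a large sphere of constant loops surrounding $\Omega$. The mean value map shows that this sphere is not null-homologous in $N'$. Hence $\dim H_*(N')\ge2$, and there are at least $2\varrho+1$ solutions.
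\end{proof}

\begin{thebibliography}{99}

\bibitem{ABT} D. Arcoya, C. Bereanu, P. J. Torres, {\it Critical point theory for the Lorentz force equation}, Arch. Ration. Mech. Anal. 232 (2019), 1685--1724.

\bibitem{ABT2} D. Arcoya, C. Bereanu, P. J. Torres, {\it Lusternik--Schnirelman theory for the action integral of the Lorentz force equation}, Calc. Var. Partial Differential Equations 59 (2020).

\bibitem{BC} C. Bereanu, N. Costea, {\it Double interaction principle for the Lorentz force equation}, arXiv preprint, October 2026.

\bibitem{BJM} C. Bereanu, P. Jebelean, J. Mawhin, {\it Variational methods for nonlinear perturbations of singular $\phi$-Laplacians}, Rend. Lincei Mat. Appl. 22 (2011), 89--111.

\bibitem{BP} C. Bereanu, A. P\^irvuceanu, {\it $S^1$-index theory for the Lorentz force equation}, arXiv:2602.05015.

\bibitem{BDP} A. Boscaggin, W. Dambrosio, D. Papini, {\it Infinitely many periodic solutions to a Lorentz force equation with singular electromagnetic potential}, J. Differential Equations 383 (2024), 190--213.

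\bibitem{Chang} K.-C. Chang, {\it Infinite Dimensional Morse Theory and Multiple Solution Problems}, Birkh\"auser, Boston, 1993.

\bibitem{Cor} J.-N. Corvellec, {\it On the second deformation lemma}, Topol. Methods Nonlinear Anal. 17 (2001), 55--66.

\bibitem{DM} M. Degiovanni, M. Marzocchi, {\it A critical point theory for nonsmooth functionals}, Ann. Mat. Pura Appl. 167 (1994), 73--100.

\bibitem{Fey} R. P. Feynman, R. B. Leighton, M. Sands, {\it The Feynman Lectures on Physics}, Vol. II, Addison-Wesley, 1964.

\bibitem{GL} M. Garz\'on, S. L\'opez-Mart\'inez, {\it A local linking theorem for relativistic action functionals}, arXiv:2607.01845.

\bibitem{PS} P. Pucci, J. Serrin, {\it A mountain pass theorem}, J. Differential Equations 60 (1985), 142--149.

\bibitem{Yorke} J. A. Yorke, {\it Periods of periodic solutions and the Lipschitz constant}, Proc. Amer. Math. Soc. 22 (1969), 509--512.

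\end{thebibliography}
\end{document}
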